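\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rema}[theorem]{Remark}

\numberwithin{equation}{section}

\def\ddt{\frac{d}{dt}}
\def\ppt{\frac{\partial}{\partial t}}
\def\dv{\operatorname{div}_m}
\def\tr{\operatorname{tr}}

\begin{document}

\title[The Constant in the Cao-Hamilton Harnack Estimate]
{On the Best Constant in the Cao-Hamilton Differential Harnack
Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f=e^{-u}$ solve $f_t=\triangle f+Rf$ along a Ricci flow with
nonnegative curvature operator on a closed $n$-manifold. X.~Cao and
R.~Hamilton proved that $2\triangle u-|\nabla u|^2-3R\leq 2n/t$. We
replace $2n$ by the optimal constant $n$ when $n\leq 50$, and by
$41n/40$ in every dimension.
\end{abstract}

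\maketitle

\section{\textbf{Introduction}}

This paper concerns positive solutions $f$ of the forward conjugate
heat equation along the Ricci flow on a closed connected manifold
$M$ of dimension $n\geq 2$,
\begin{align}
\frac{\partial g_{ij}}{\partial t}&=-2R_{ij},\label{rf}\\
\frac{\partial f}{\partial t}&=\triangle f+Rf.\label{heat}
\end{align}
Setting $u=-\ln f$ and
\begin{equation}\label{defH}
H=2\triangle u-|\nabla u|^2-3R,
\end{equation}
we look for the smallest constant $d$ in the differential Harnack
inequality $H\leq d/t$.

The model for such inequalities is the theorem of P.~Li and
S.-T.~Yau \cite{ly86}. It states that $\triangle u\leq n/(2t)$ when
$e^{-u}$ solves the heat equation of a fixed metric with nonnegative
Ricci curvature, and the Euclidean heat kernel gives equality. For
the Ricci flow with nonnegative curvature operator, R.~Hamilton
\cite{harnack} found a matrix inequality whose trace is
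\begin{equation}\label{tharnack}
\frac{\partial R}{\partial t}+\frac{R}{t}+2\nabla R\cdot\xi
+2Rc(\xi,\xi)\geq 0\qquad\text{for all vectors }\xi.
\end{equation}
S.~Brendle \cite{brendle} showed that (\ref{tharnack}) holds on a
closed manifold as soon as $(M,g(t))\times\mathbb{R}^2$ has
nonnegative isotropic curvature for all $t$. We call such a flow
\emph{weakly PIC2}. This condition follows from nonnegative
curvature operator. It implies nonnegative sectional curvature, and
hence
\begin{equation}\label{ric}
0\leq Rc\leq \frac{R}{2}\,g,\qquad |Rc|^2\leq\frac{R^2}{2}.
\end{equation}

For equation (\ref{heat}), B.~Chow and R.~Hamilton
\cite{chowhamilton} proved $\triangle u-R\leq n/(2t)$ on positively
curved surfaces. L.~Ni \cite{ni07}, in part with B.~Chow, proved a
matrix form of this for the K\"ahler-Ricci flow with nonnegative
bisectional curvature. In both cases it follows that $H\leq n/t$.
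The general Riemannian case was treated by X.~Cao and R.~Hamilton
\cite[Theorem 1.1]{caohamilton}, who proved that
\begin{equation}\label{ch}
H\leq\frac{2n}{t}
\end{equation}
when the curvature operator is nonnegative. By Brendle's theorem
their proof also covers weakly PIC2 flows. Their method was carried
over to nonlinear equations by X.~Cao and Z.~Zhang \cite{caozhang}
and J.-Y.~Wu \cite{wu}, and to other geometric flows by M.~Ishida
\cite{ishida} and H.~Guo and M.~Ishida \cite{guoishida}. X.~Li and
Q.~Zhang \cite{lizhang} obtained matrix estimates for the heat
equation and the backward conjugate heat equation, which depend on
an upper bound for the Ricci curvature. To our knowledge, the
constant in (\ref{ch}) has not been lowered in any dimension
$n\geq 3$.

Our first theorem nearly halves it in all dimensions.

\begin{theorem}\label{theorem1.1}
Suppose that $(M^n,g(t))$, $t\in[0,T)$, is a weakly PIC2 Ricci flow
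on a closed manifold, for instance one with nonnegative curvature
operator. Then every positive solution $f=e^{-u}$ of (\ref{heat})
satisfies
$$2\triangle u-|\nabla u|^2-3R\leq\frac{41}{40}\cdot\frac{n}{t}
\qquad\text{on }M\times(0,T).$$
\end{theorem}

Up to dimension fifty we obtain the best constant.

\begin{theorem}\label{theorem1.2}
Under the hypotheses of Theorem \ref{theorem1.1}, if $n\leq 50$,
then
\begin{equation}\label{sharp}
2\triangle u-|\nabla u|^2-3R\leq\frac{n}{t}
\end{equation}
on $M\times(0,T)$.
\end{theorem}

\begin{rema}
There is no closed Ricci flow on which $n$ can be replaced by a
smaller constant (Theorem \ref{optimal}). We do not know whether
(\ref{sharp}) always holds for $n>50$; the number $50$ comes from
the estimates in our proof. In every dimension we do prove
(\ref{sharp}) as long as $Rc\leq\frac{10}{t}g$, and also when the
flow has a sufficiently long past (Theorem \ref{high}).
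\end{rema}

The factor $2$ in (\ref{ch}) is what the maximum principle for $H$
gives even on a flat manifold, so we argue by integration instead.
We pair $f$ with a positive solution $h$ of the backward heat
equation and work with the measure $fh\,d\mu$. This pairing is well
known. It underlies the semigroup proof of the Li-Yau inequality by
D.~Bakry and M.~Ledoux \cite{bakryledoux}, the argument of
G.~Perelman in \cite[Section 9]{perelman}, and the adjoint method of
L.~C.~Evans \cite{evans}, which A.~Goffi and F.~Pediconi
\cite{goffi} recently applied to the heat equation under geometric
flows. The measures $fh\,d\mu$ form a Schr\"odinger bridge; see
\cite{leonard}, and \cite{bridges} for entropy formulas for such
bridges under the Ricci flow. We add two ingredients. The first is
an exact integral identity in which $t\nabla u$ is replaced by a
combination of $\nabla\ln f$ and $\nabla\ln h$. It has only one term
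of the wrong sign, and only during the last fifth of the time
interval. The second is a convex correction which absorbs this term.

Here is the plan of the paper. In section 2, we derive the integral
identity, prove Theorem \ref{theorem1.1}, and record the resulting
integrated Harnack inequality. In section 3, we construct the
correction and prove Theorem \ref{theorem1.2}. Section 4 contains
the two cases of (\ref{sharp}) in arbitrary dimension, and section 5
shows that the constant $n$ cannot be lowered.

\section{\textbf{Proof of Theorem \ref{theorem1.1}}}

We take $f$ to be smooth and positive on $M\times[0,T)$. A solution
defined only for $t>0$ is handled by starting at time $\epsilon$ and
letting $\epsilon\to0$. Since $tH$ is invariant under parabolic
rescaling, it is enough to estimate $H$ at $t=1$, assuming $T>1$.

Let $h=e^{-w}$ solve $\ppt h=-\triangle h$ on $M\times[0,1]$, where
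$h(\cdot,1)$ is an arbitrary smooth positive function. Then
\begin{equation}\label{eqnu}
\ppt u=\triangle u-|\nabla u|^2-R,\qquad
\ppt w=-\triangle w+|\nabla w|^2.
\end{equation}
Put $dm=fh\,d\mu$ and
$$L=\ppt-\triangle+2\nabla u\cdot\nabla,\qquad
\dv\xi=\operatorname{div}\xi-\xi\cdot\nabla(u+w).$$
We define $\dv$ on symmetric $2$-tensors by the same formula. Since
$\ppt d\mu=-R\,d\mu$, we have
$\ppt dm=(h\triangle f-f\triangle h)\,d\mu$, and integration by
parts gives
\begin{equation}\label{parts}
\ddt\int_M\phi\,dm=\int_M L\phi\,dm,\qquad \int_M\dv\xi\,dm=0.
\end{equation}
The first formula only requires that $\phi$ be $C^1$ with
$\nabla\phi$ Lipschitz in space. In particular the total mass of
$dm$ is constant, and we normalize it to be $1$. At $t=1$, $dm$ is
an arbitrary probability measure with smooth positive density.

Let $\tau=1-t$, and define
\begin{gather*}
X=t\nabla u,\qquad Y=\tau\nabla w,\qquad V=X-Y,\\
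A=t(\nabla\nabla u-Rc)-\frac12 g,\qquad
B=\tau\nabla\nabla w-\frac12 g,\\
P=2t\tr A=2t^2(\triangle u-R)-nt,\qquad r=t^2R,\qquad G=|V|^2+r.
\end{gather*}
If $f$ and $h$ are Euclidean heat kernels with poles at $t=0$ and
$t=1$, then $A=B=0$ and $V$ is constant. We also write
\begin{align*}
Z&=t^2\frac{\partial R}{\partial t}+tR+2t\nabla R\cdot X+2Rc(X,X),\\
E&=2t\nabla R\cdot Y+4Rc(X,Y).
\end{align*}
With $\xi=(X+\theta Y)/t$, inequality (\ref{tharnack}) becomes
\begin{equation}\label{ZE}
Z+\theta E+2\theta^2Rc(Y,Y)\geq0\qquad\text{for all }
\theta\in\mathbb{R}.
\end{equation}
In particular $Z\geq0$ on a weakly PIC2 flow.

\begin{lemma}\label{lemma:evol}
Along any Ricci flow, we have
\begin{align*}
LP=&-4|A|^2-4t\,Rc\cdot A-2Z,\\
Lr=&\;2tR+2t^2|Rc|^2+2t\nabla R\cdot X,\\
LG=&\;4\dv(BV)-2|A|^2-4t\,Rc\cdot A+2|B|^2+2tR\\
&+E-8Rc(V,Y)-4Rc(Y,Y).
\end{align*}
\end{lemma}

\begin{proof}
The equation $\ppt R=\triangle R+2|Rc|^2$ gives
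$LR=2|Rc|^2+2\nabla R\cdot\nabla u$, and hence the formula for $Lr$.
As in \cite[Lemma 2.1]{caohamilton}, the identity
$\ppt(\triangle u)=\triangle\ppt u+2Rc\cdot\nabla\nabla u$ and the
Bochner formula give
$$L(\triangle u)=-2|\nabla\nabla u|^2+2Rc\cdot\nabla\nabla u
-2Rc(\nabla u,\nabla u)-\triangle R.$$
Therefore
\begin{align*}
LP&=4t(\triangle u-R)-n
-4t^2\nabla\nabla u\cdot(\nabla\nabla u-Rc)-2Z+2tR\\
&=4\tr A+n-4(A+tRc+\tfrac12g)\cdot(A+\tfrac12g)-2Z+2tR\\
&=-4|A|^2-4t\,Rc\cdot A-2Z.
\end{align*}

On $1$-forms, let
$L\omega=\ppt\omega+Rc(\omega)-\triangle\omega
+2\nabla_{\nabla u}\omega$, so that
$L|\omega|^2=2\omega\cdot L\omega-2|\nabla\omega|^2$.
Differentiating (\ref{eqnu}) and using
$\triangle\nabla\phi=\nabla\triangle\phi+Rc(\nabla\phi)$, we get
$$L\nabla u=-\nabla R,\qquad
L\nabla w=-2\dv(\nabla\nabla w)+2Rc(\nabla w).$$
Since $\dv g=-\nabla(u+w)$, it follows that
$$LX=\nabla u-t\nabla R,\qquad LY=\nabla u-2\dv B+2Rc(Y).$$
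Now $\nabla V=A+tRc-B$ and $V\cdot\dv B=\dv(BV)-B\cdot\nabla V$, so
\begin{align*}
L|V|^2&=4V\cdot\dv B-2|\nabla V|^2-2t\nabla R\cdot V-4Rc(V,Y)\\
&=4\dv(BV)+2|B|^2-2|A+tRc|^2-2t\nabla R\cdot V-4Rc(V,Y).
\end{align*}
The formula for $LG$ follows on adding $Lr$, because
$$2t\nabla R\cdot Y-4Rc(V,Y)=E-8Rc(V,Y)-4Rc(Y,Y).$$
\end{proof}

In the following combination, all the mixed terms add up to a
divergence.

\begin{corollary}\label{coroQ}
Let
\begin{align*}
Q&=P-t|V|^2-(4-3t)r,\\
D&=2(2-t)(|A|^2+Z)+2t|B|^2+4t\,Rc(Y,Y)+|V|^2,
\end{align*}
and $F=\int_MQ\,dm$. Along any Ricci flow we have $F(0)=0$,
$F(1)=\int_M(H-n)\,dm$, and
\begin{equation}\label{identity}
\ddt F=-\int_M\big[D+(4-5t)tR\big]\,dm.
\end{equation}
\end{corollary}

\begin{proof}
At $t=0$ we have $Q=0$. At $t=1$ we have $V=\nabla u$, so $Q=H-n$.
Since $Q=P-tG-4\tau r$, we have $LQ=LP-tLG-4\tau Lr-G+4r$, and Lemma
\ref{lemma:evol} gives
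\begin{align*}
LQ&+D+(4-5t)tR+4t\dv(BV)\\
=&\;2\tau Z-4t\tau\,Rc\cdot A-8t^2\tau|Rc|^2-4t\tau R
-8t\tau\nabla R\cdot X\\
&-2t^2\nabla R\cdot Y+4t\,Rc(X,Y)\\
=&\;2t^2\tau\big[\triangle R-\nabla R\cdot\nabla(2u+w)
-2Rc\cdot\nabla\nabla u+2Rc(\nabla u,\nabla(u+w))\big]\\
=&\;2t^2\tau\dv\big(\nabla R-2Rc(\nabla u)\big).
\end{align*}
In the last step we used $\operatorname{div}Rc=\frac12\nabla R$. Now
apply (\ref{parts}).
\end{proof}

On a weakly PIC2 flow every term of $D$ is nonnegative, so $F$ can
increase only for $t>4/5$.

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Let
$$k(t)=\frac{\max\{5t-4,0\}}{t(4-3t)},\qquad
\lambda(t)=\exp\Big(-\int_t^1k\Big)\leq1.$$
Then $kQ-(4-5t)tR\leq kP$. Moreover
$|A|^2\geq(\tr A)^2/n=P^2/(4nt^2)$. By (\ref{identity}),
$$\ddt(\lambda F)\leq\lambda\int_M
\Big(kP-\frac{2-t}{2nt^2}P^2\Big)dm\leq\frac{nt^2k^2}{2(2-t)}.$$
Integrating in time, we find that at $t=1$,
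\begin{align*}
\int_M(H-n)\,dm
&\leq\frac n2\int_{4/5}^1\frac{(5t-4)^2}{(4-3t)^2(2-t)}\,dt\\
&=\frac n2\int_{4/5}^1\Big(\frac{9}{2-t}-\frac{56}{3(4-3t)}
+\frac{32}{3(4-3t)^2}\Big)dt\\
&=\frac n2\Big(9\ln\frac65-\frac{56}{9}\ln\frac85+\frac43\Big).
\end{align*}
The last bracket equals $0.04976\ldots<1/20$. As $dm$ is arbitrary
at $t=1$, we conclude that $H(\cdot,1)\leq n+n/40$.
\end{proof}

Integration along paths, exactly as in \cite{caohamilton}, turns
each of our estimates into a comparison of values of $f$.

\begin{theorem}\label{intH}
Let $f$ be a positive solution of (\ref{heat}) along a closed Ricci
flow, and assume that $H\leq d/t$ on $M\times[t_1,t_2]$, where
$0<t_1<t_2$. Then for all $x_1,x_2\in M$,
$$f(x_1,t_1)\leq f(x_2,t_2)\Big(\frac{t_2}{t_1}\Big)^{d/2}
e^{\Gamma/2},\qquad
\Gamma=\inf_\gamma\int_{t_1}^{t_2}(|\dot\gamma|^2+R)\,dt,$$
where $\gamma$ runs over the paths with $\gamma(t_i)=x_i$.
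\end{theorem}

\begin{proof}
By (\ref{eqnu}), $H=2\ppt u+|\nabla u|^2-R$. Hence
$$\ddt u(\gamma(t),t)\leq\frac{d}{2t}+\frac R2-\frac12|\nabla u|^2
+\nabla u\cdot\dot\gamma
\leq\frac{d}{2t}+\frac12(|\dot\gamma|^2+R),$$
and we integrate from $t_1$ to $t_2$.
\end{proof}

Thus the factor $(t_2/t_1)^n$ of \cite{caohamilton} becomes
$(t_2/t_1)^{41n/80}$ in all dimensions. By Theorem \ref{theorem1.2},
it becomes the Euclidean factor $(t_2/t_1)^{n/2}$ when $n\leq50$.

\section{\textbf{Proof of Theorem \ref{theorem1.2}}}

We keep the notation of section 2. The bad term in (\ref{identity})
can be cancelled by mixing $Q$ with $P$, giving $P$ a weight that
decreases near $t=1$. The price is the term $Rc\cdot A$ in $LP$,
which $|A|^2$ controls only where $P$ is large compared with the
curvature. We therefore use a function which switches $P$ off
elsewhere, namely
\begin{equation}\label{defPsi}
\Psi=\max_{0\leq a\leq1}
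\Big[aP-\frac{a(1+a)}{4}\,G-\frac32\,t(1-a)^2\Big].
\end{equation}
Since $G\geq0$, for $t>0$ the maximum is attained at a single point
$a=\alpha$. This is the point of $[0,1]$ nearest to
$(P-G/4+3t)/(G/2+3t)$, so $\alpha$ is locally Lipschitz on
$M\times(0,1]$. Put
$$\beta=\frac{\alpha(1+\alpha)}{4},\qquad z=\frac{1+2\alpha}{4},$$
so that $\nabla\beta=z\nabla\alpha$. From (\ref{defPsi}) we have
\begin{gather}
\Psi\geq P-\frac12G,\label{lower}\\
P\geq zG-3t(1-\alpha)\quad\text{where }\alpha>0,\label{active}
\end{gather}
with equality in (\ref{active}) where $0<\alpha<1$. We shall also
use the following inequalities, valid for $0\leq\alpha\leq1$:
\begin{equation}\label{elem}
\begin{gathered}
\beta\leq\min\Big\{\frac12,\frac23z\Big\},\qquad
(1-\alpha)\beta\leq\frac z3,\\
0\leq\alpha-\beta\leq\min\Big\{\frac12,\,3\beta,\,0.7z\Big\}.
\end{gathered}
\end{equation}
The three bounds involving $z$ follow from
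$(3\alpha+2)(1-\alpha)\geq0$, from $3\alpha\leq1+2\alpha$, and from
$\alpha^2-1.6\alpha+0.7>0$, respectively. The others are immediate.

\begin{lemma}\label{lemma:Psi}
On a weakly PIC2 flow, $\ddt\int_M\Psi\,dm\leq\int_MS\,dm$ for
$0<t<1$, where
\begin{align*}
S=&-4(\alpha-\beta)t\,Rc\cdot A+\frac92|B|^2-\beta E
+8\beta Rc(V,Y)+4\beta Rc(Y,Y)\\
&-2\beta tR-\frac32(1-\alpha)^2.
\end{align*}
\end{lemma}

\begin{proof}
Because the maximizer is unique, $\Psi$ is a $C^1$ function of
$(P,G,t)$, with partial derivatives $\alpha$, $-\beta$ and
$-\frac32(1-\alpha)^2$. Hence $\nabla\Psi=\alpha\nabla P-\beta\nabla
G$ is Lipschitz in space, (\ref{parts}) applies, and almost
everywhere on $M$,
$$L\Psi=\alpha LP-\beta LG-\frac32(1-\alpha)^2
-\nabla\alpha\cdot(\nabla P-z\nabla G).$$
On the open set where $0<\alpha<1$, differentiating the equality in
(\ref{active}) gives $\nabla P-z\nabla G=(G/2+3t)\nabla\alpha$. Off
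this set, $\nabla\alpha=0$ almost everywhere. Thus
$$\nabla\alpha\cdot(\nabla P-z\nabla G)\geq
\frac12|V|^2|\nabla\alpha|^2.$$
On the other hand, since $z\leq3/4$,
\begin{align*}
-4\int_M\beta\dv(BV)\,dm&=4\int_MzB(V,\nabla\alpha)\,dm\\
&\leq\int_M\Big(\frac12|V|^2|\nabla\alpha|^2+\frac92|B|^2\Big)dm.
\end{align*}
It remains to insert Lemma \ref{lemma:evol} and to discard the
nonpositive terms $-(4\alpha-2\beta)|A|^2$, $-2\alpha Z$ and
$-2\beta|B|^2$.
\end{proof}

Next we choose the weight of $\Psi$. Let
$$\sigma_0=(4/5)^{8/7}(11/5)^{11/21}-1=0.1711\ldots<0.172,$$
and define the continuous function
$$\sigma(t)=\begin{cases}
\frac{10}{7}\sigma_0t,&0\leq t\leq 0.7,\\
\sigma_0,&0.7\leq t\leq0.8,\\
t^{8/7}(7-6t)^{11/21}-1,&0.8\leq t\leq1.
\end{cases}$$
Then $\sigma(0)=\sigma(1)=0$. In this section we write
$k=\sigma'/(1+\sigma)$, so that
\begin{equation}\label{late}
k=-\frac{2(5t-4)}{t(7-6t)}\qquad\text{for }0.8<t<1.
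\end{equation}
We claim that on $(0,1]$,
\begin{equation}\label{sigma}
0\leq\frac{\sigma}{t}\leq\frac14,\qquad
\frac{\sigma^2}{t(2-t)}\leq0.0326,\qquad
\frac{\sigma}{2-t}\leq0.15.
\end{equation}
The first two ratios are largest at $t=0.7$, where the bounds follow
from $\sigma_0<0.172$. The third is at most $0.172/1.15<0.15$ for
$t\leq0.85$. For $t\geq0.85$ it is decreasing, because there
$-\sigma'\geq-k\geq5t-4\geq1/4>\sigma/(2-t)$.

The dimension enters only through the next lemma. We write
$N_\pm=\max\{\pm N,0\}$.

\begin{lemma}\label{lemma:alg}
Assume that the flow is weakly PIC2 and that $n\leq50$. Let
$$c=\frac{\sigma(\alpha-\beta)}{2-t},\qquad N=P+2cr.$$
Then on $M\times(0,1)$,
$$\sigma S-D\leq-\frac{2-t}{100\,t^2}N_-^2-|V|^2
-\frac32\sigma(1-\alpha)^2.$$
\end{lemma}

\begin{proof}
Since $\frac92\sigma\leq2t$, the terms of $\sigma S-D$ containing
$B$ have a nonpositive sum. Taking $\theta=\sigma\beta/2$ in
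(\ref{ZE}) gives
$$-2(2-t)Z-\sigma\beta E\leq\sigma^2\beta^2Rc(Y,Y).$$
As $\sigma\beta\leq t/8$, we have
$4t-4\sigma\beta-\sigma^2\beta^2\geq\frac{24}{7}t$. So by
(\ref{ric}), the terms containing $Z$, $E$ or $Y$ add up to at most
$$8\sigma\beta Rc(V,Y)-\frac{24}{7}t\,Rc(Y,Y)
\leq\frac{14\sigma^2\beta^2}{3t}Rc(V,V)
\leq\frac{2-t}{t^2}\,b\,r|V|^2,$$
where
$$b=\frac{7\sigma^2\beta^2}{3t(2-t)}.$$
The trace of $A+ctRc$ is $N/(2t)$. Using $n\leq50$ and (\ref{ric}),
we see that the terms containing $A$ add up to
$$-2(2-t)|A+ctRc|^2+2(2-t)c^2t^2|Rc|^2
\leq\frac{2-t}{t^2}\Big(c^2r^2-\frac{N^2}{100}\Big).$$
With $K=c^2r^2+b\,r|V|^2$, we have shown that
$$\sigma S-D\leq\frac{2-t}{t^2}\Big(K-\frac{N^2}{100}\Big)
-2\sigma\beta tR-|V|^2-\frac32\sigma(1-\alpha)^2.$$
Hence it suffices to prove
\begin{equation}\label{goal}
K-\frac{N_+^2}{100}\leq\frac{2t\sigma\beta}{2-t}\,r.
\end{equation}

If $\alpha=0$ or $G=0$, then $K=0$ and (\ref{goal}) is clear.
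Otherwise let $U=zG+2cr>0$. By (\ref{elem}) and (\ref{sigma}), we
have $c=\epsilon z$ with $0\leq\epsilon\leq0.105$, and
$b\leq\frac73\cdot0.0326\cdot\frac49z^2\leq0.034z^2$. Therefore
$$\frac{U^2-100K}{z^2}\geq(1+4\epsilon-96\epsilon^2)r^2
-(1.4-4\epsilon)r|V|^2+|V|^4.$$
The right side is concave in $\epsilon$. At $\epsilon=0$ and
$\epsilon=0.105$ it equals
$$r^2-1.4\,r|V|^2+|V|^4\quad\text{and}\quad
0.3616\,r^2-0.98\,r|V|^2+|V|^4,$$
and both forms have negative discriminant. Thus $K/U^2\leq1/100$.

By (\ref{active}), $N\geq U-3t(1-\alpha)$, so
$$N_+^2\geq2UN-U^2\geq U^2-6t(1-\alpha)U.$$
Multiplying by $K/U^2$, and using $K\leq\max\{c^2,b\}\,rG$ and
$U\geq zG$, we obtain
$$K-\frac{N_+^2}{100}\leq6t(1-\alpha)\frac KU
\leq6tr\,\frac{(1-\alpha)\max\{c^2,b\}}{z}.$$
Finally, (\ref{elem}) and (\ref{sigma}) give
$$\frac{c^2}{z}\leq0.105\,c\leq0.315\,\frac{\sigma\beta}{2-t},\qquad
\frac{(1-\alpha)b}{z}\leq\frac{7}{36}\cdot\frac{\sigma\beta}{2-t}.$$
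Both coefficients are less than $1/3$, and (\ref{goal}) follows.
\end{proof}

We can now prove the sharp estimate.

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
Consider
$$W=\frac{1}{1+\sigma}\int_M(Q+\sigma\Psi)\,dm.$$
It is continuous on $[0,1]$, with $W(0)=0$ and
$W(1)=\int_M(H-n)\,dm$. By Corollary \ref{coroQ} and Lemma
\ref{lemma:Psi}, for $t\in(0,1)$ other than $0.7$ and $0.8$ we have
$(1+\sigma)\ddt W\leq\int_MI\,dm$, where
$$I=\sigma S-D-(4-5t)tR+k(\Psi-Q).$$
We show that $I\leq0$. Recall from Lemma \ref{lemma:alg} that
$\sigma S-D\leq0$.

If $0.8<t<1$, then (\ref{lower}) gives
$\Psi-Q\geq\frac12(7-6t)r$. By (\ref{late}),
$k(\Psi-Q)\leq(4-5t)tR$, so $I\leq0$.

If $0.7<t<0.8$, then $k=0$ and $4-5t>0$, so again $I\leq0$.

If $0<t<0.7$, then $kt=\sigma/(1+\sigma)$, hence
$0<kt\leq\min\{\sigma,0.15\}$. Since $2c\leq0.15$, we have
$-P\leq N_-+0.15r$, and so
\begin{align*}
\Psi-Q&=-(1-\alpha)P-\frac32t(1-\alpha)^2+(t-\beta)|V|^2
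+(4-3t-\beta)r\\
&\leq(1-\alpha)N_--\frac32t(1-\alpha)^2+t|V|^2+(4.15-3t)r.
\end{align*}
Together with Lemma \ref{lemma:alg} and $\sigma\geq kt$, this yields
\begin{align*}
I\leq&\;\Big[k(1-\alpha)N_--3kt(1-\alpha)^2
-\frac{2-t}{100\,t^2}N_-^2\Big]+(kt-1)|V|^2\\
&+\big[kt(4.15-3t)-(4-5t)\big]tR.
\end{align*}
The first bracket is at most
$\big(\frac{kt}{12}-\frac{2-t}{100}\big)N_-^2/t^2$, which is
nonpositive because $0.15/12<1.3/100$. The second bracket is at most
$4.55t-3.3775<0$. So $I\leq0$ here as well.

Thus $W$ is non-increasing, and $\int_M(H-n)\,dm\leq0$ at $t=1$.
Since $dm$ is arbitrary at that time, $H(\cdot,1)\leq n$.
\end{proof}

\begin{rema}
The curvature hypothesis was used only through (\ref{tharnack}) and
(\ref{ric}). For Theorem \ref{theorem1.1}, (\ref{tharnack}) and
$Rc\geq0$ are enough.
\end{rema}

\section{\textbf{The Sharp Estimate in Higher Dimensions}}

In this section, we give two situations in which Corollary
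\ref{coroQ} yields the constant $n$ without any restriction on the
dimension. The first covers an initial time interval of every weakly
PIC2 flow. The second covers all times if the flow is ancient.

\begin{theorem}\label{high}
Assume the hypotheses of Theorem \ref{theorem1.1}, and let
$t_0\in(0,T)$. Suppose that either
\begin{enumerate}
\item[(a)] $Rc\leq\frac{10}{t}g$ on $M\times(0,t_0]$, or
\item[(b)] $g(t)$ extends to a weakly PIC2 Ricci flow on
$[-t_0,T)$.
\end{enumerate}
Then $H\leq n/t$ on $M\times(0,t_0]$.
\end{theorem}

\begin{proof}
Both conditions are scale invariant and persist when $t_0$ is
decreased. So it suffices to take $t_0=1$ and show that $F(1)\leq0$.

(a) Let $\kappa=t\tau$. The integral
$\int_M[(1-\kappa)Q+\kappa P]\,dm$ agrees with $F$ at $t=0$ and
$t=1$. Its derivative is the integral of
\begin{align*}
-(1-\kappa)\big[D+(4-5t)tR\big]
&-\kappa\big[4|A|^2+4t\,Rc\cdot A+2Z\big]\\
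&+\kappa'\big[t|V|^2+(4-3t)t^2R\big].
\end{align*}
The terms in $Z$, $|B|^2$ and $Rc(Y,Y)$ are nonpositive, and the
coefficient of $|V|^2$ is $-(1-2t+3t^2)<0$. The coefficient of $tR$
is
$$-\tau(4-9t+11t^2)\leq-4\kappa,$$
because $4-13t+11t^2>0$. Since $t|Rc|^2\leq10R$ and
$5\kappa\leq2-t$, the terms containing $A$ add up to at most
$$-2(2-t)|A|^2-4\kappa t\,Rc\cdot A
\leq\frac{2\kappa^2t^2|Rc|^2}{2-t}
\leq\frac{20\kappa^2}{2-t}\,tR\leq4\kappa\,tR.$$
So the derivative is nonpositive, and $F(1)\leq0$.

(b) Now (\ref{tharnack}) holds with $R/(1+t)$ in place of $R/t$.
Hence $Z\geq tR/(1+t)\geq tR/2$ on $[0,1]$, and
$D\geq2Z\geq(5t-4)tR$. By (\ref{identity}), $F$ itself is
non-increasing.
\end{proof}

\section{\textbf{Optimality of the Constant}}

Finally, we show that the constant $n$ is forced by solutions with
concentrated initial data, whatever the flow.

\begin{theorem}\label{optimal}
Let $(M^n,g(t))$, $t\in[0,t_0]$, be any Ricci flow on a closed
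manifold. If $H\leq d/t$ on $M\times(0,t_0]$ for every positive
solution of (\ref{heat}), then $d\geq n$.
\end{theorem}

\begin{proof}
Below, $C$ denotes constants independent of $f$ and $t$. The mass
$\int_Mf\,d\mu$ is constant in time, and we take it to be $1$. Then
$\min f(\cdot,t_0)\leq C$, and Theorem \ref{intH} gives
$$f(\cdot,t)\leq Ct^{-d/2}\qquad\text{for }0<t\leq t_0/2.$$
Fix a smooth function $\rho\geq0$ on $M$ which vanishes at a single
point and has nondegenerate Hessian there. We have
$$\ddt\int_M\rho f\,d\mu=\int_Mf\triangle\rho\,d\mu\leq C.$$
Given a small $t>0$, choose the initial data so concentrated that
$\int_M\rho f\,d\mu\leq t$ at time $0$. Then
$\int_M\rho f\,d\mu\leq Ct$ at time $t$. So at least half of the
mass lies in the set $\{\rho\leq2Ct\}$, whose volume is
$O(t^{n/2})$. It follows that $1\leq Ct^{(n-d)/2}$ for all small
$t$, and therefore $d\geq n$.
\end{proof}

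\end{document}
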